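\documentclass{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\sk}{\operatorname{Sk}}
\newcommand{\SH}{\textup{SUBHAM}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vm}{\mathbf{m}}

\title{A Simple Subexponential-time Algorithm for\\ Two-Page Book Embedding via Euler Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-page book embedding, the vertices of a graph lie on a line and each edge runs, without crossings, on one side of that line. Ganian, M\"uller, Ordyniak, Paesani and Rychlicki showed how to find such an embedding, or rule it out, in deterministic time $2^{\Oh(\sqrt n)}$, and more generally in time $2^{\Oh(\tw)}\cdot n^{\Oh(1)}$ on $n$-vertex graphs of treewidth $\tw$. We give a short proof of both bounds. We replace the line by a connected Eulerian multigraph of vertex--face incidences, after which the dynamic program needs only linear algebra over $\FF$. One further lemma lowers the running time to $2^{\Oh(\tw)}\cdot n$.
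\end{abstract}

\section{Introduction}

A book embedding arranges the vertices of a graph along a line and distributes the edges among half-planes, the \emph{pages}, so that no page contains a crossing. Two pages suffice exactly for the \emph{subhamiltonian} graphs, that is, the subgraphs of planar Hamiltonian graphs~\cite{BK}. Recognizing these graphs is NP-hard~\cite{CLR}.

If the page of every edge is prescribed, the problem takes linear time~\cite{HN,ADD}, so trying all assignments gives a $2^{\Oh(n)}$ algorithm. Bannister and Eppstein~\cite{BE} used Courcelle's Theorem to prove fixed-parameter tractability in the treewidth. Ganian, M\"uller, Ordyniak, Paesani and Rychlicki~\cite{GMOPR} then achieved the running times $2^{\Oh(\tw)}\cdot n^{\Oh(1)}$ and $2^{\Oh(\sqrt n)}$.\footnote{They also note that older reductions exclude time $2^{o(\sqrt n)}$ under the Exponential Time Hypothesis. Recent preprints report that this hypothesis is false~\cite{Cl,OA}. Nothing below depends on the hypothesis or on those preprints.} Their proof, the only one we know of, follows the Hamiltonian cycle as a curve in the plane. It reroutes this curve to cross each segment of a system of nooses at most twice, develops a calculus for merging the nooses of sphere-cut decompositions, and orders parallel subgraphs by an analysis of type sequences followed by bipartite matching.

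\subparagraph{Contribution.}
We prove the same two bounds, again by a deterministic algorithm that outputs the embedding. Three observations take the place of the three steps above.
\begin{enumerate}[(1)]
\item The curve need not be drawn during the search. It is enough to say, for each vertex, through which faces the curve arrives and leaves. Apart from planarity of the graph itself, only degrees and connectivity constrain these choices (Lemma~\ref{lem:tour}).
\item A partial choice can be summarized by a vector over $\FF$ so that gluing is bilinear (Lemma~\ref{lem:glue}). This single rule serves every step of the algorithm and works on ordinary branch decompositions.
\item A subgraph attached at two vertices has one of constantly many summaries. To order parallel subgraphs, we therefore only count how many of each kind have been placed (Lemma~\ref{lem:P}).
\end{enumerate}
The proof is complete at the end of Section~\ref{sec:alg}. Besides textbook facts on planar graphs, it relies only on SPQR-trees and on an approximation algorithm for treewidth. The optional Section~\ref{sec:linear} improves the running time to $2^{\Oh(\tw)}\cdot n$. For comparison, the analysis in~\cite{GMOPR} gives $\Oh(315^{\tw}n+n^3)$, which has a cubic term but a much smaller base than ours.

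Several ingredients come from earlier work. For prescribed pages, Hong and Nagamochi~\cite{HN} obtain the vertex order from a non-crossing Euler tour of a vertex--face graph (see also~\cite{ADD}). Lemma~\ref{lem:tour} is that idea with the pages left free, and non-crossing Euler tours themselves are classical~\cite{AK}. Detecting connectivity by counting two-colorings modulo~2 is the Cut\,\&\,Count technique~\cite{CC}, and keeping a basis of partial solutions is the rank-based approach~\cite{BCKN}; both were used on branch decompositions in~\cite{PBR}. From~\cite{GMOPR} we retain the outer recursion over the SPQR-tree, and Section~\ref{sec:linear} adapts their observation that only boundedly many parallel subgraphs behave exceptionally. None of their lemmas is assumed.

\section{Preliminaries}

\subparagraph{Basic Notions.}
We write $n$ for the number of vertices of the input graph and $\tw$ for its treewidth. An \emph{embedding} is a crossing-free drawing on the sphere, up to orientation-preserving homeomorphism, and a \emph{plane} graph is a graph with an embedding. In a biconnected plane multigraph, every face is a disc bounded by a cycle. The next fact combines Whitney's uniqueness theorem with the property that two face boundaries of a triconnected plane graph meet in at most a vertex or an edge; see~\cite{MT}.

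\begin{fact}\label{fact:rigid}
A cycle or a triconnected simple planar graph has at most two embeddings. In each of them, any two vertices lie on at most two common faces.
\end{fact}

\subparagraph{Book Embeddings and Subhamiltonicity.}
A \emph{two-page book embedding} consists of a linear order $\prec$ of the vertices and a partition of the edges into two pages, neither of which contains edges $uv$ and $xy$ with $u\prec x\prec v\prec y$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{\textsc{Subhamiltonicity} (\SH)\\[2pt]
\emph{Instance:} A multigraph $G$.\\
\emph{Task:} Output a two-page book embedding of $G$, or report that there is none.}}
\end{center}

Loops are harmless and parallel edges can share a page. We discard loops and duplicate edges while reading the input, and from now on $G$ is simple.

A \emph{spine} of a plane graph is a simple closed curve that passes through all vertices and otherwise avoids the drawing. A graph has a two-page book embedding if and only if one of its embeddings has a spine: the curve gives the order, and its two sides are the pages.

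\subparagraph{SPQR-Trees.}
We use SPQR-trees in the following form, without the customary Q-node above the root.

\begin{fact}[\cite{DT,GM}]\label{fact:spqr}
Given a simple biconnected planar graph $G$ with $n\ge3$, one can compute in time $\Oh(n)$ a rooted tree with the following properties. Each node $b$ represents a subgraph $G_b$ with two \emph{poles} $s_b,t_b$. Adding a new \emph{reference edge} $s_bt_b$ to $G_b$ gives a biconnected planar multigraph $G_b^+$.
\begin{enumerate}[(1)]
\item At the root, $G_b^+=G$. At a leaf, $G_b$ is a single edge.
\item Each non-leaf node $b$ has a \emph{skeleton} $\sk(b)$, formed by the reference edge and one edge $s_ct_c$ for each child $c$. Substituting $G_c$ for the edge of $c$, for all $c$, gives $G_b^+$.
\item Each skeleton is a cycle (S-node), a bundle of parallel edges (P-node), or a triconnected simple graph (R-node). The skeletons are minors of $G$ and have $\Oh(n)$ edges in total.
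\item The embeddings of $G_b^+$ are exactly those obtained by choosing embeddings of $\sk(b)$ and of all $G_c^+$ independently, and substituting. The two faces at the reference edge of $G_c^+$ become the two faces of $\sk(b)$ at the edge of $c$. The other faces of $G_c^+$ are unchanged.
\end{enumerate}
\end{fact}

The two faces at the reference edge of an embedded $G_b^+$ are called $L_b$ and $R_b$. They are named so that they become the left and the right face when $G_b$ is substituted for an edge directed from $s_b$ to $t_b$. For the children $c$ of a P-node $b$ we take $s_c=s_b$ and $t_c=t_b$.

\subparagraph{Branch Decompositions.}
For a graph of treewidth $k$, Korhonen's algorithm~\cite{Ko} finds a tree decomposition of width at most $2k+1$ in time $2^{\Oh(k)}$ times the number of vertices. Converting it into a branch decomposition~\cite[(5.1)]{RS} and rooting the result at a leaf gives the following.

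\begin{fact}\label{fact:branch}
Let $H$ be a simple biconnected graph of treewidth $k\ge2$, and let $e\in E(H)$. In time $2^{\Oh(k)}\cdot|E(H)|$ one can split $E(H)\setminus\{e\}$ recursively into two parts, down to single edges, so that for each set $F$ that arises, at most $2k+2$ vertices are incident both with $F$ and with $E(H)\setminus F$.
\end{fact}

\section{Solutions as Euler Tours}

The \emph{sites} of a plane graph are its vertices and its faces. A \emph{link} is a pair formed by a vertex and an incident face. We view a multiset of links as a bipartite multigraph on the sites; degrees, paths and components of sites always refer to this multigraph. A site is \emph{satisfied} if it is a vertex of degree exactly two or a face of even degree, possibly zero. A \emph{tour} is a multiset of links such that every site is satisfied and all links lie in one component.

\begin{lemma}\label{lem:tour}
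A simple biconnected plane graph with $n\ge 3$ has a spine if and only if it has a tour. Given a tour, a two-page book embedding can be computed in time $\Oh(n)$.
\end{lemma}

\begin{proof}
A spine passes alternately through vertices and faces, and it visits each vertex once. The links along this closed walk form a tour.

Conversely, take a tour. In each face of positive degree place a small disc. Draw the links of that face as curves from their vertices to distinct points on the rim of the disc, disjoint except at shared vertices. The number of these points is even, so we can join them in consecutive pairs by chords. Every vertex has two links, and hence we obtain disjoint simple closed curves that cover all vertices and otherwise avoid the graph.

It remains to merge these curves. Form an auxiliary multigraph on the curves and the discs, in which each chord is an edge between its curve and its disc. It is connected because the tour is. Fix a spanning tree $T$ and treat the discs one by one. Let $p_1q_1,\dots,p_jq_j$ be the chords of $T$ in the current disc, with their ends in the cyclic order $p_1,q_1,\dots,p_j,q_j$. Replace them by
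\[
q_1p_2,\quad q_2p_3,\quad\dots,\quad q_jp_1 .
\]
The new chords do not cross each other. They do not cross the remaining chords either, since those join consecutive points. As $T$ is acyclic, the removed chords lay on $j$ different current curves, and the replacement merges these into one. As $T$ is connected, a single curve is left at the end, and it is a spine. All steps take linear time on the cyclic orders of the embedding.
\end{proof}

\section{Setting Up the Framework}

By Lemma~\ref{lem:tour}, we are looking for an embedding together with a tour. We now describe the partial solutions from which these are built, and the information we keep about them.

\subsection{Fragments and Their Signatures}

A \emph{fragment} is a bipartite multigraph, with sites (vertices and faces) and links as above, together with a set $B$ of sites called its \emph{boundary}. No drawing is involved. The sites outside $B$ are \emph{inner}. A fragment is \emph{admissible} if all its inner sites are satisfied and all its vertices have degree at most two.

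A \emph{coloring} makes each link red or blue so that links sharing a site have the same color. It gives each site a \emph{state} from the five-element set
\[
S=\{\text{unused}\}\ \cup\ \bigl(\{\text{red},\text{blue}\}\times\{\text{odd},\text{even}\}\bigr).
\]
A site of degree zero is unused. Any other site receives the color of its links and the parity of its degree. In an admissible fragment, the state of a vertex thus determines its degree.

The \emph{signature} of a fragment $K$ is a vector $\sig(K)$ over $\FF$, indexed by the maps $\sigma\colon B\to S$. If $K$ is admissible, then $\sig(K)[\sigma]$ is the number, modulo 2, of colorings that induce the states $\sigma$ on $B$. Otherwise $\sig(K)=0$.

\begin{lemma}\label{lem:test}
Let $B$ be a set of sites containing a vertex $s$. There is a linear form $\lambda$ such that a fragment $K$ with boundary $B$ is a tour if and only if $\lambda(\sig(K))=1$.
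\end{lemma}

\begin{proof}
Let $\lambda$ add up the entries at those $\sigma$ in which $s$ is red and all sites of $B$ are satisfied. If some site of $K$ is not satisfied, the result is $0$. Otherwise $\lambda$ counts all colorings in which $s$ is red. There are $2^{d-1}$ of them, where $d$ is the number of components that contain a link. This number is odd exactly when $d=1$.
\end{proof}

Let $K_1,K_2$ be fragments with boundaries $B_1,B_2$, all of whose common sites lie in $B_1\cap B_2$, and let $B\subseteq B_1\cup B_2$. The \emph{sum} of $K_1$ and $K_2$ with boundary $B$ has the sites and links of both, with link multiplicities added.

\begin{lemma}\label{lem:glue}
The signature of the sum is a bilinear function of $\sig(K_1)$ and $\sig(K_2)$. This function depends only on $B_1,B_2,B$ and can be evaluated in time $2^{\Oh(|B_1|+|B_2|)}$.
\end{lemma}

\begin{proof}
Say that $\sigma_1\colon B_1\to S$ and $\sigma_2\colon B_2\to S$ \emph{yield} $\sigma\colon B\to S$ if
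\begin{enumerate}[(i)]
\item every site used in both has the same color in both;
\item after adding degrees, no vertex has degree above two and all sites of $(B_1\cup B_2)\setminus B$ are satisfied; and
\item the resulting states on $B$ are $\sigma$.
\end{enumerate}
These conditions depend on the states alone. We claim that the sum $K$ satisfies
\[
\sig(K)[\sigma]=\sum_{\sigma_1,\sigma_2\text{ yield }\sigma}\sig(K_1)[\sigma_1]\cdot\sig(K_2)[\sigma_2].
\]
An inner site of $K_1$ or $K_2$ remains inner in $K$ and keeps its degree. So if $K_1$ or $K_2$ is not admissible, neither is $K$, and both sides vanish. Let both be admissible. If $K$ is not, then every pair of colorings of $K_1$ and $K_2$ violates~(ii), and again both sides vanish. If $K$ is admissible, then (ii) holds for every such pair, and the colorings of $K$ that induce $\sigma$ are exactly the pairs satisfying (i) and~(iii).
\end{proof}

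\subsection{Tables for Nodes in the SPQR-tree}

Consider a family of fragments with a common boundary $B$. A \emph{table} for it is a subfamily whose signatures form a basis of the span of all signatures in the family. A table has at most $5^{|B|}$ members. We store each member as its signature, with pointers that record how it was assembled.

\begin{corollary}\label{cor:table}
From tables for two families $\Fam_1,\Fam_2$ with boundaries $B_1,B_2$, one can compute in time $2^{\Oh(|B_1|+|B_2|)}$ a table for the family of all sums, with boundary $B$, of a member of $\Fam_1$ and a member of $\Fam_2$.
\end{corollary}

\begin{proof}
By bilinearity, the signatures of the sums of table members span the required space. Gaussian elimination selects a basis among them.
\end{proof}

For a node $b$ of the SPQR-tree, let $\Fam(b)$ consist of all fragments obtained as follows. Choose any embedding of $G_b^+$, take all its sites and any multiset of its links, and let the boundary be $\{s_b,t_b,L_b,R_b\}$. A \emph{table for $b$} is a table for $\Fam(b)$. Its signatures have $5^4=625$ entries.

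\begin{lemma}\label{lem:split}
Let $b$ be a non-leaf node. The members of $\Fam(b)$ are exactly the fragments obtained by choosing an embedding of $\sk(b)$ and summing one member of $\Fam(c)$ for each child $c$. Here the boundary of that member is identified with the ends and the faces of the edge of $c$, and the sum has boundary $\{s_b,t_b,L_b,R_b\}$.
\end{lemma}

\begin{proof}
The choices of embeddings correspond by Fact~\ref{fact:spqr}(4); fix one. In a biconnected plane multigraph, a vertex and an incident face share two edges, so they share one that is not the reference edge. Hence the sites and the possible links of $G_b^+$ are exactly those of the graphs $G_c^+$ taken together. Every sum therefore lies in $\Fam(b)$, and the links of any member of $\Fam(b)$ can be distributed among the children.
\end{proof}

\section{A Single-Exponential Algorithm Using Treewidth}\label{sec:alg}

We can now prove the main result of~\cite{GMOPR}.

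\begin{theorem}\label{thm:main}
\SH{} has a deterministic algorithm with running time $2^{\Oh(\tw)}\cdot n^{\Oh(1)}$.
\end{theorem}

Non-planar inputs can be rejected in linear time~\cite{HT}, and planar graphs have treewidth $\Oh(\sqrt n)$~\cite{RST}. The subexponential bound follows.

\begin{corollary}
\SH{} has a deterministic algorithm with running time $2^{\Oh(\sqrt n)}$.
\end{corollary}

The algorithm computes a table for every node of the SPQR-tree, from the leaves upwards. In the next two subsections, $b$ is a node with $\ell\ge2$ children whose tables are known.

\subsection{Handling P-nodes}

\begin{lemma}\label{lem:P}
If $b$ is a P-node, a table for $b$ can be computed in time $\ell^{\Oh(1)}$.
\end{lemma}

\begin{proof}
An embedding of $\sk(b)$ is a left-to-right order of the children. Two fragments are placed side by side by identifying their poles and identifying the right face of the first with the left face of the second; this face becomes inner. By Lemma~\ref{lem:glue}, the operation acts on signatures as one fixed bilinear product $\circ$ on $\FF^{625}$. By Lemma~\ref{lem:split}, the signatures of $\Fam(b)$ are the products $x_1\circ\dots\circ x_\ell$, evaluated from the left, of one signature per child in any order. By bilinearity, their span does not change if each factor must come from the table of its child.

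Group the children by the set of signatures in their table. Let $X_1,\dots,X_q$ be the sets that occur, and let $\vm=(m_1,\dots,m_q)$ list the sizes of the groups. Each $X_i$ is a subset of $\FF^{625}$, so $q$ is bounded by an absolute constant. For a nonzero integer vector $\va$ with $0\le\va\le\vm$, let $P(\va)$ be the set of nonzero values of products that take $a_i$ factors from $X_i$ for each $i$, in any order. For unit vectors we have $P(\ve_i)=X_i$. For all other $\va$, splitting off the last factor gives
\[
P(\va)=\bigcup_{i\,:\,a_i>0}\{\,x\circ y \mid x\in P(\va-\ve_i),\ y\in X_i\,\}\setminus\{0\}.
\]
There are at most $(\ell+1)^q$ of these sets, each of constant size, so we can compute them all. Select from $P(\vm)$ a basis of its span. For each basis vector, trace the recurrence back and assign the factors taken from $X_i$ to the children of group $i$. This gives a table for $b$.
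\end{proof}

\subsection{Handling R-nodes and S-nodes}

Let $b$ be an R-node or an S-node, and fix an embedding of $\sk(b)$. For a set $F$ of skeleton edges, let $\partial F$ be the set of sites of $\sk(b)$ that are incident both with an edge in $F$ and with an edge outside $F$. The next lemma is the reason why any branch decomposition of small width will do.

\begin{lemma}\label{lem:faces}
If $\partial F$ contains $w$ vertices, then it contains at most $6w$ faces.
\end{lemma}

\begin{proof}
The cycle bounding a face of $\partial F$ has edges in $F$ and edges outside $F$, so it contains two vertices of $\partial F$. Join them by a curve through the face. These curves, one per face, form a loopless plane multigraph on $w$ vertices. By Fact~\ref{fact:rigid}, at most two of them have the same ends. By Euler's formula, there are at most $2\cdot3w$ curves.
\end{proof}

\begin{lemma}\label{lem:RS}
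If $b$ is an R-node or an S-node, a table for $b$ can be computed in time $2^{\Oh(\tw)}\cdot\ell$.
\end{lemma}

\begin{proof}
The skeleton is a minor of the input graph, so its treewidth is at most $\tw$. Apply Fact~\ref{fact:branch} to $\sk(b)$ and its reference edge, and fix an embedding of $\sk(b)$. By Lemma~\ref{lem:faces}, every set $F$ of the decomposition has $|\partial F|\le14\,\tw+14$. We find these boundaries bottom-up, by counting for each of their sites the incident edges in $F$.

Let $\Fam_F$ be the family of all sums, with boundary $\partial F$, of one member of $\Fam(c)$ for each child $c$ whose edge is in $F$. If $F$ is the single edge of a child $c$, then $\partial F$ consists of its two ends and two faces, and the table for $c$ is a table for $\Fam_F$. Suppose that $F$ is split into $F_1$ and $F_2$. A site shared by members of $\Fam_{F_1}$ and $\Fam_{F_2}$ is a site of $\sk(b)$ incident with both $F_1$ and $F_2$, so it lies in $\partial F_1\cap\partial F_2$. Moreover, $\partial F\subseteq\partial F_1\cup\partial F_2$. Hence Corollary~\ref{cor:table} gives a table for $\Fam_F$ in time $2^{\Oh(\tw)}$.

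After $\ell-1$ such steps, $F$ contains all edges but the reference edge, and $\partial F=\{s_b,t_b,L_b,R_b\}$. By Lemma~\ref{lem:split}, $\Fam(b)$ is the union of these final families over the at most two embeddings of $\sk(b)$. We unite their tables and select a basis.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We reject non-planar inputs and treat each block separately, as in~\cite{BK}. This is correct because a book embedding restricts to subgraphs and remains valid under cyclic shifts of its order. Thus each new block can be shifted to begin with the cut vertex joining it to the blocks already placed, and its other vertices can be inserted directly after that vertex. Connected components are placed one after another. So let $G$ be biconnected and planar with $n\ge3$, and compute its SPQR-tree.

At a leaf $b$, the graph $G_b^+$ has one embedding and four possible links. Taking a link more than twice gives signature zero, so we find a table by trying $3^4$ fragments. Lemmas~\ref{lem:P} and~\ref{lem:RS} then provide tables for all other nodes. By Fact~\ref{fact:spqr}(3), this takes total time $n^{\Oh(1)}$ at the P-nodes and $2^{\Oh(\tw)}\cdot n$ elsewhere.

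At the root $r$ we have $G_r^+=G$. By Lemmas~\ref{lem:tour} and~\ref{lem:test}, $G$ has a two-page book embedding if and only if $\lambda$ is nonzero on the signature of some member of $\Fam(r)$. Since $\lambda$ is linear, this holds if and only if the table for $r$ contains such a member. If it does, we follow the pointers of that member down the tree. This visits each node once and recovers an embedding of $G$ with a tour, which Lemma~\ref{lem:tour} turns into a book embedding.
\end{proof}

\section{Linear Dependence on the Number of Vertices}\label{sec:linear}

The exponent in Lemma~\ref{lem:P} is a huge constant, and this is the only step that exceeds time $2^{\Oh(\tw)}\cdot n$. We show that its counters can be cut off at a constant.

\begin{lemma}\label{lem:cap}
If $b$ is a P-node, a table for $b$ can be computed in time $\Oh(\ell)$.
\end{lemma}

\begin{proof}
We keep the notation of Lemma~\ref{lem:P} and use the following observation.
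\begin{itemize}
\item[$(*)$] In a fragment with nonzero signature, every component that contains a link meets the boundary.
\end{itemize}
Otherwise, swapping the color of that component would pair off the colorings inducing each $\sigma$.

Call a fragment of a child \emph{passing} if it has nonzero signature, has no link at a pole, and contains a path from its left face to its right face. By $(*)$, its links form one component. Their number is even, since every vertex has degree zero or two. All inner faces have even degree, so the degrees of the left and right faces have the same parity $p$. The signature therefore depends only on $p$; call it $z_p$. Two such fragments of parity $p$, placed side by side, give an admissible fragment with the same boundary parities and one component of links. Hence $z_p\circ z_p=z_p$.

Now let $K_1,\dots,K_d$ be fragments of distinct children whose side-by-side sum $K$ has nonzero signature. We claim that at most $17$ of them are not passing. At most four have a link at a pole, and at most one belongs to a child that is a single edge. Removing these leaves at most six intervals of the sequence. Suppose that one interval contains non-passing fragments $K_h,K_j,K_k$ with $h<j<k$. Then $K_j$ has an inner vertex, which has degree two, and by $(*)$ a path in $K$ leads from it to the boundary of $K$. None of $K_h,\dots,K_k$ has a link at a pole, so this path traverses $K_h$ or $K_k$ from one boundary face to the other. That fragment is passing, a contradiction. So at most $5+6\cdot2=17$ fragments are not passing.

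The passing fragments thus form at most $18$ runs of consecutive positions. Within a run all signatures are equal, because a face shared by two neighbors has even degree in $K$. If a nonzero product takes at least $36$ factors from $X_i$, then at least $19$ of them are passing, and two lie in the same run. Their common value $z_p$ belongs to $X_i$. Products of signatures may be bracketed freely, since all bracketings describe the same sum. As $z_p\circ z_p=z_p$, we can delete one of these two factors, or insert any number of copies next to it, without changing the value.

It follows that $P(\vm)=P(\vm')$, where $m_i'=\min(m_i,36)$. The recurrence of Lemma~\ref{lem:P} computes $P(\vm')$ in constant time. Grouping the children, and inserting the omitted ones as just described, takes time $\Oh(\ell)$.
\end{proof}

Using Lemma~\ref{lem:cap} instead of Lemma~\ref{lem:P} in the proof of Theorem~\ref{thm:main} gives the following.

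\begin{theorem}
\SH{} has a deterministic algorithm with running time $2^{\Oh(\tw)}\cdot n$, in addition to the linear time needed to discard loops and duplicate edges.
\end{theorem}

\section{Concluding Remarks}

The proof is short because crossings inside a face can always be repaired afterwards. The spine is drawn only once, in Lemma~\ref{lem:tour}, and the dynamic program never sees it. We have not optimized any constants, and it would be interesting to know whether tours can also lower the base $315$ of~\cite{GMOPR}. The results of that paper on the feedback edge number rest on separate kernelization arguments, which we have not revisited.

\end{document}
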